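\documentclass[12pt,draftclsnofoot,onecolumn,romanappendices]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Prob}{\mathsf{P}}
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\MC}{\mathrm{MC}}
\newcommand{\RC}{\mathrm{RC}}
\newcommand{\He}{\mathsf{H}}
\begin{document}
\title{Random Coding Is Optimal to Within $o(1)$ Nats\\ on Fading Channels With Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The largest number of messages that can be sent at a given blocklength and error probability lies between the random-coding bound and the meta-converse. This paper shows which of the two is right for noncoherent Gaussian fading channels with memory. Random coding is optimal up to a vanishing number of nats per codeword, and the meta-converse is too optimistic by Euler's constant. The result covers multiple-antenna block fading with correlated blocks, and peak-limited stationary fading with, for example, Gauss--Markov or Clarke spectra. It requires no knowledge of the capacity, the dispersion, or the optimal input distribution. The proof shows that a code is essentially no better than the random code obtained by scrambling the phases of its symbols.
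\end{abstract}

\section{Introduction}
A short-packet link is usually benchmarked against two curves, a random-coding (RC) achievability bound and the meta-converse (MC). Lancho \emph{et al.}~\cite{Lancho} showed how to evaluate bounds of both kinds efficiently on the noncoherent Rayleigh block-fading channel. Two questions remain once the curves can be computed. The first is where the true limit lies between them. The second is what happens when the fading has memory, since the analysis in~\cite{Lancho} depends on the independence of the blocks. With memory, the information density is not a sum of independent terms, and in general even the capacity has no known closed form~\cite{Lapidoth}.

\subsection{State of the Art}
Earlier work follows two directions.

\emph{i) Nonasymptotic bounds:} The RC, random-coding union (RCU), and MC bounds are given in~\cite{PPV}. Matthews~\cite{Matthews} identified the optimized MC bound with a linear program. Elkayam and Feder~\cite{EF} expressed all three bounds through the law of the pairwise error probability. For correlated noncoherent fading, Sun \emph{et al.}~\cite{Sun} bound the information density in order to analyze variable-length decoding.

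\emph{ii) Refined asymptotic expansions:} For memoryless channels, Moulin~\cite{Moulin} determined the logarithm of the optimal code size to within a few nats. For the nonfading Gaussian channel, Taricco~\cite{Taricco} showed that random coding comes within Euler's constant $\gamma=0.5772\ldots$ of the MC bound. He left a gap of that size open and reports a draft that reduces it by $0.0529$ nats for equal-energy codes. For noncoherent fading, saddlepoint and high-SNR normal approximations are available when the blocks are independent~\cite{Lancho,QiKoch}. We know of no result that locates the optimum to within $o(1)$ nats on a fading channel with memory.

\subsection{Contributions}
Let $M^*$, $M_{\RC}$, and $M_{\MC}$ be the optimal code size and the two bounds on it. For the channels of Section~\ref{sec:model} and every fixed error probability, we prove that
\begin{equation}\label{eq:intro}
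\log M^*=\log M_{\RC}+O(n^{-c})=\log M_{\MC}-\gamma+O(n^{-c})
\end{equation}
for some $c>0$, where $n$ is the blocklength. The three quantities are compared directly, without expanding any of them.

The main step is a converse. We rotate each output symbol by a small Gaussian angle. This leaves the probability of correct decoding unchanged, and it adds approximately Gaussian increments to the log-likelihoods of the competing codewords. A comparison inequality then shows that no correlation among the increments can do noticeably better than independence.

The use of invariance under such increments to identify Poisson statistics is borrowed from competing particle systems~\cite{RA}. Gaussian comparison was applied to antipodal partial coverings of the sphere by Hoehner and Kur~\cite{HK}. Mulgund~\cite{Mulgund} proved an exact one-sided comparison for a common threshold. We need unequal thresholds, and give a short proof by the interpolation of Plackett and Slepian~\cite{Plackett,Slepian}.

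Section~\ref{sec:model} presents the model and Section~\ref{sec:prelim} the bounds. Section~\ref{sec:gauss} states the comparison inequality, and Section~\ref{sec:main} the coding theorems. Section~\ref{sec:disc} discusses their scope and Section~\ref{sec:concl} concludes. The longer proofs are in the appendices.

\section{System Model}\label{sec:model}
The channel has $n_t$ transmit and $n_r$ receive antennas, and
\begin{equation}
Y_k=H_kx_k+W_k,\qquad k=1,\dots,n.
\end{equation}
The $W_k$ are i.i.d.\ $\mathcal{CN}(0,I)$. The matrices $H_1,\dots,H_n$ are independent of the noise, jointly Gaussian, and circularly symmetric about their mean. Their law is known at both ends and their realization at neither. Given $x=(x_1,\dots,x_n)$, the output has a density $p(\cdot|x)$ of the form $\mathcal{CN}(m_x,K_x)$ with $K_x\succeq I$.

For $\theta$ in the torus $\mathbb{T}^n$, write $e^{i\theta}x=(e^{i\theta_k}x_k)_{k\le n}$. Then
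\begin{equation}\label{eq:sym}
p(e^{i\theta}y\,|\,e^{i\theta}x)=p(y|x).
\end{equation}
Let $\hat Y_k=\E[Y_k\mid Y_j,\,j\ne k]$ when $x$ is sent. For constants $B\ge1$ and $0<\beta\le1$, we call $x$ \emph{admissible} if
\begin{equation}\label{eq:adm}
\max_k\E\|Y_k\|^2\le B,\qquad \|K_x\|\le Bn^{1-\beta},\qquad
\chi(x)\triangleq\frac1n\sum_{k=1}^n\E\|\hat Y_k\|^2\ge\frac1B .
\end{equation}
The second condition permits long memory. The third says that part of each typical output can be predicted from the others, so that phases carry information. Admissibility is phase invariant.

By a \emph{Doppler process} we mean a zero-mean, unit-variance, stationary, circularly symmetric Gaussian process whose spectral density lies in $L^{1+a}$ for some $a>0$. White, Gauss--Markov, and Clarke fading are examples. Codewords must lie in a set $\mathcal F_n$, and we treat three settings.
\begin{itemize}
\item[(S1)] \emph{General fading.} The set $\mathcal F_n$ is nonempty and phase invariant, and its elements are admissible with $B,\beta$ independent of $n$. No stationarity is assumed. Constant-modulus signaling over Rician or correlated Rayleigh Doppler fading is an example.
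\item[(S2)] \emph{Correlated block fading.} The fading is constant over blocks of $T>n_t$ symbols and $n=LT$. Across blocks, its entries are independent copies of a Doppler process. Every block of every codeword has energy $T\rho$. The model of~\cite{Lancho} is the case of one antenna at each end and white fading.
\item[(S3)] \emph{Peak-limited stationary fading.} Here $n_t=n_r=1$, $\{H_k\}$ is a Doppler process that is not white, and $|x_k|^2\le\rho$ for all $k$.
\end{itemize}
We write $M^*(n,\epsilon)$ for the largest size of a code in $\mathcal F_n$ with average error probability at most $\epsilon$. Logarithms are natural. The positive constants $c,C$ may change from line to line and do not depend on $n$, the code, or the input distribution. All statements are for sufficiently large $n$.

\section{Preliminaries and Nonasymptotic Bounds}\label{sec:prelim}
\subsection{Preliminaries}
Let $\mu$ be a finite measure on the inputs, with total mass $|\mu|$. Put $\varphi_0(\lambda)=\min\{1,\lambda\}$, $\varphi_1(\lambda)=1-e^{-\lambda}$, and
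\begin{equation}
\Lambda_\mu(y,t)=\mu\{x:p(y|x)>t\},\qquad
V_j(\mu)=\int\!\!\int_0^\infty\varphi_j\bigl(\Lambda_\mu(y,t)\bigr)\dd t\dd y .
\end{equation}
Note that $\iint\Lambda_\mu\dd t\dd y=|\mu|$. Each $V_j$ is monotone, concave, and subadditive, $V_j(\mu)\le|\mu|$, and $V_j(a\mu)/a$ is nonincreasing in $a$.

The \emph{scrambled} measure $\bar\mu$ is the image of $\mu$ under $x\mapsto e^{i\theta}x$ with $\theta$ uniform. By~\eqref{eq:sym} and concavity, $V_j(\bar\mu)\ge V_j(\mu)$.

For a phase-invariant $\mu$ on admissible inputs with $|\mu|>1$, define
\begin{equation}
t_0(y)=\inf\{t:\Lambda_\mu(y,t)\le1\},\qquad D(\mu)=\int t_0(y)\dd y .
\end{equation}
Thus $t_0(y)$ is the likelihood that one input of $\mu$ exceeds on average. Appendix~\ref{app:local} shows that $\Lambda_\mu(y,t_0(y))=1$ for almost every $y$.

\subsection{Nonasymptotic Bounds}
Under maximum-likelihood decoding, a code $\mathcal C$ of size $M$ is decoded correctly with probability $V(\mathcal C)/M$, where
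\begin{equation}
V(\mathcal C)=\int\max_{x\in\mathcal C}p(y|x)\dd y .
\end{equation}
If the codewords are drawn independently from $P$, the mean of this probability is
\begin{equation}\label{eq:rc}
\frac1M\iint\bigl[1-(1-\Lambda_P)^M\bigr]\dd t\dd y\ \ge\ \frac{V_1(MP)}{M}.
\end{equation}
Let $M_{\RC}(n,\epsilon)$ be the largest integer $M$ for which the left side is at least $1-\epsilon$ for some $P$ on $\mathcal F_n$.

The union bound gives $V(\mathcal C)\le V_0(\mu_{\mathcal C})$, where $\mu_{\mathcal C}$ is the counting measure of $\mathcal C$. Define
\begin{equation}
M_{\MC}(n,\epsilon)=\sup\{M: V_0(MP)\ge(1-\epsilon)M\text{ for some $P$ on }\mathcal F_n\}.
\end{equation}
Then $M_{\RC}\le M^*\le M_{\MC}$. For each $y$,
\begin{equation}\label{eq:dual}
\int_0^\infty\varphi_0(\Lambda_\mu)\dd t=\min_{s\ge0}\Bigl\{s+\int(p(y|x)-s)^+\mu(\mathrm{d}x)\Bigr\}.
\end{equation}
Writing $s$ as a multiple of an output density shows that $M_{\MC}$ is the meta-converse~\cite[Th.~27]{PPV}, optimized over both the input and the auxiliary output distribution; see~\cite{Matthews,EF}.

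\section{A Poisson Bound for Gaussian Maxima}\label{sec:gauss}
Let $Q$ be the Gaussian tail function.

\begin{proposition}\label{pr:gauss}
Let $Z_1,\dots,Z_N$ be jointly Gaussian standard variables with arbitrary correlations. Let $u_m\ge u\ge2$ for all $m$, and put $\lambda=\sum_mQ(u_m)$. Then
\begin{equation}
\Prob[Z_m>u_m\text{ for some }m]\le1-e^{-\lambda}+\frac{2(1+\lambda)}{\sqrt u}.
\end{equation}
\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{app:gauss}.
\end{IEEEproof}

The union bound would give $\varphi_0(\lambda)$, which leads to the meta-converse. Proposition~\ref{pr:gauss} replaces it by $\varphi_1(\lambda)$, with an error that does not depend on $N$.

\section{The Maximum Code Size}\label{sec:main}
Throughout, put
\begin{equation}
\kappa=n^{-\beta/8},\qquad\eta=n^{-\beta/400},\qquad\delta=\exp(-n^{\beta/10}).
\end{equation}
The first result compares the two bounds, and the second is the converse.

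\begin{proposition}\label{pr:shift}
Let $\mu$ be a phase-invariant measure on admissible inputs with $|\mu|>1$. For $j\in\{0,1\}$ and $1/4\le a\le4$,
\begin{equation}\label{eq:shift}
\Bigl|\frac{V_j(a\mu)}{a}-V_0(\mu)+(j\gamma+\log a)D(\mu)\Bigr|\le\eta D(\mu)+\delta|\mu| .
\end{equation}
Moreover, $D(\mu)\le C\kappa|\mu|$.
\end{proposition}

\begin{proposition}\label{pr:conv}
Let $\mathcal C$ consist of $M\ge2$ admissible codewords, and let $\mu=\bar\mu_{\mathcal C}$. Then
\begin{equation}\label{eq:conv}
V(\mathcal C)\le V_1(\mu)+\eta D(\mu)+\delta M .
\end{equation}
\end{proposition}
\begin{IEEEproof}
Both propositions are proved in Appendix~\ref{app:props}.
\end{IEEEproof}

\begin{theorem}[Phase Scrambling]\label{th:scr}
Let $\mathcal C$ consist of $M\ge2$ admissible codewords and have error probability $\epsilon$. Draw $\lfloor e^{-3\eta}M\rfloor$ words independently and uniformly from $\mathcal C$, and give every symbol an independent uniform phase. The resulting code has mean error probability at most $\epsilon+3\delta$.
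\end{theorem}
\begin{IEEEproof}
Let $a=e^{-3\eta}$. Use~\eqref{eq:shift} with $j=1$, once at $1$ and once at $a$. Together with~\eqref{eq:conv}, this gives $V(\mathcal C)\le V_1(a\mu)/a+3\delta M$. Now apply~\eqref{eq:rc} and the monotonicity of $V_1(a\mu)/a$.
\end{IEEEproof}

To pass from error probabilities to code sizes, we need two lemmas. Let $\mathcal A_n$ be the set of admissible inputs in $\mathcal F_n$. Call $(\mu,M)$ \emph{$\epsilon$-feasible} if $\mu$ is a phase-invariant measure on $\mathcal A_n$, $|\mu|\le M$, and $V_0(\mu)\ge(1-\epsilon)M$. Let $N(\epsilon)$ be the supremum of such $M$. Call a sequence \emph{negligible} if it is at most $\exp(-n^c)$.

\begin{lemma}\label{lm:cont}
Suppose that $\mathcal A_n$ is nonempty. Uniformly for $\epsilon$ in compact subsets of $(0,1)$, we have $N(\epsilon)\ge c/\kappa$, and $N(\epsilon+\delta')\le(1+C\eta)N(\epsilon)$ for every negligible $\delta'$.
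\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:cont}.
\end{IEEEproof}

\begin{lemma}\label{lm:red}
Fix $\epsilon\in(0,1)$. In each of (S1)--(S3) there are $B$, $\beta$, and a negligible $\delta'$ such that $\mathcal A_n$ is nonempty and the following hold.
\begin{enumerate}
\item Some code $\mathcal C\subset\mathcal A_n$ with at most $M^*$ words has $V(\mathcal C)\ge(1-\epsilon-\delta')M^*$.
\item $M_{\MC}(n,\epsilon)\le N(\epsilon+\delta')$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:red}.
\end{IEEEproof}

\begin{theorem}[Optimality of Random Coding]\label{th:main}
In each of (S1)--(S3), and for every fixed $\epsilon\in(0,1)$,
\begin{equation}
\log M^*(n,\epsilon)=\log M_{\RC}(n,\epsilon)+O(\eta)=\log M_{\MC}(n,\epsilon)-\gamma+O(\eta).
\end{equation}
\end{theorem}
\begin{IEEEproof}
Any feasible $\mu$ can be padded with further inputs to total mass $M$ without decreasing $V_0$ or $V_1$. Hence $N(\epsilon)\le M_{\MC}$, and the two lemmas give
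\begin{equation}\label{eq:mcN}
\log M_{\MC}=\log N(\epsilon)+O(\eta).
\end{equation}

\emph{Achievability.} By Lemma~\ref{lm:cont}, some $(\epsilon-\delta)$-feasible pair $(\mu,M)$ has $M\ge(1-C\eta)N(\epsilon)$. With $a=e^{-\gamma-\eta}$, inequality~\eqref{eq:shift} gives
\[
V_1(a\mu)/a\ge V_0(\mu)-\delta M\ge(1-\epsilon)M .
\]
After padding, \eqref{eq:rc} yields $M_{\RC}\ge\lfloor aM\rfloor$. Since $M\ge c/\kappa$, we obtain $\log M_{\RC}\ge\log N(\epsilon)-\gamma-O(\eta)$. In particular, $M^*\to\infty$.

\emph{Converse.} Take $\mathcal C$ from Lemma~\ref{lm:red}, and let $\mu=\bar\mu_{\mathcal C}$ and $a=e^{\gamma-3\eta}$. Apply~\eqref{eq:conv}, then~\eqref{eq:shift} with $j=1$ at $1$, and then~\eqref{eq:shift} with $j=0$ at $a$:
\[
V(\mathcal C)\le V_0(\mu)-(\gamma-2\eta)D(\mu)+2\delta M^*\le\frac{V_0(a\mu)}a+3\delta M^* .
\]
So $(a\mu,aM^*)$ is $(\epsilon+\delta'+3\delta)$-feasible, and Lemma~\ref{lm:cont} gives $\log M^*\le\log N(\epsilon)-\gamma+O(\eta)$.

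The theorem follows from these two bounds, \eqref{eq:mcN}, and $M_{\RC}\le M^*$.
\end{IEEEproof}

\begin{remark}
In (S2) with $n_t=1$, blockwise unitary rotations are symmetries of the channel and act transitively on $\mathcal F_n$. By concavity, independent isotropic blocks, that is, unitary space-time modulation, maximize both~\eqref{eq:rc} and $V_0(MP)$. Lancho \emph{et al.}~\cite{Lancho} left open whether this ensemble is optimal at finite blocklength. Theorem~\ref{th:main} shows that it is optimal up to $o(1)$ nats, for every Doppler process.
\end{remark}

\section{Discussion}\label{sec:disc}
\subsection{Which Benchmark to Use}
The MC bound overstates the number of information bits in a long packet by $\gamma/\log2\approx0.83$. This offset is the same for all SNRs, Doppler spectra, antenna numbers, and error probabilities covered by Theorem~\ref{th:main}. A computation of the optimized MC bound therefore gives the true limit, up to $o(1)$, after one subtraction. The converse applies to every code in $\mathcal F_n$, including codes that contain pilot symbols.

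\subsection{What Is Not Proved}
The results are asymptotic. The exponent in $\eta$ is small and was not optimized, so they do not certify any accuracy at a blocklength such as $168$. They also do not give a closed form for $M_{\MC}$.

Theorem~\ref{th:scr} is informative for error probabilities well above $\delta$, but not for exponentially small ones. The proof needs a continuous symmetry and a smooth likelihood. It does not cover finite constellations, quasi-static fading, or quantized outputs. In particular, we were unable to prove the analogous statement for the binary symmetric channel.

\section{Summary and Conclusions}\label{sec:concl}
For a broad class of noncoherent fading channels with memory, we determined the maximum code size up to a factor $1+o(1)$ in terms of the standard bounds. It equals the random-coding value and is $e^{-\gamma}$ times the meta-converse. At fixed error probability, structured codes can thus gain only a vanishing number of nats over independently drawn codewords.

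\appendices
\section{Proof of Proposition~\ref{pr:gauss}}\label{app:gauss}
Let $R$ be the correlation matrix and $p_m=Q(u_m)$. Let $F(s)$ be the probability that no threshold is exceeded when the correlation matrix is $(1-s)R+sI$. The function $F$ is continuous at $0$. For $0<s\le1/2$, Plackett's identity~\cite{Plackett} gives
\[
F'(s)=-\sum_{m<m'}R_{mm'}\,\phi_2\bigl(u_m,u_{m'};(1-s)R_{mm'}\bigr)\,c_{mm'}(s).
\]
Here $\phi_2$ is the standard bivariate normal density and $c_{mm'}(s)\in[0,1]$ is a conditional probability.

Only negative correlations contribute positively. Let $\phi$ be the standard normal density. For $\varrho<0$ and $v,v'\ge1$, put $z=\varrho^2/(1-\varrho^2)$. Then
\[
\phi_2(v,v';\varrho)\le\phi(v)\phi(v')e^{-|\varrho|vv'}\sqrt{1+z}\,e^{-z}\le4vv'Q(v)Q(v')e^{-|\varrho|vv'},
\]
where we used $\phi(v)\le2vQ(v)$. Since $we^{-w/2}\le2/e$, it follows that $F'(s)\le2\lambda^2$.

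Now take $s=1/u$. Represent the variables as $\sqrt{1-s}\,Z_m+\sqrt s\,\xi_m$, with i.i.d.\ standard $\xi_m$ independent of $Z$. Given $Z$, the exceedances are independent, with probabilities $q_m$ satisfying $\E q_m=p_m$. We have $\prod(1-q_m)\ge e^{-\sum q_m}-\frac12\sum q_m^2$, so Jensen's inequality gives
\[
F(s)\ge e^{-\lambda}-\tfrac12\sum_m\E q_m^2 .
\]
The mean $\E q_m^2$ is the probability that two standard variables with correlation $1-s$ both exceed $u_m$. Considering their sum,
\[
\E q_m^2\le Q\Bigl(u_m\sqrt{\tfrac2{2-s}}\Bigr)\le p_me^{-su_m^2/4}\le\frac{2p_m}u .
\]
Hence $e^{-\lambda}-F(0)\le(2\lambda^2+\lambda)/u$. The left side is also at most $1$, so it is at most the square root of the right side. This proves the claim.

\section{Local Behavior of the Likelihood}\label{app:local}
We use three standard facts about a standard real Gaussian vector $Z$.
\begin{itemize}
\item[(G1)] For locally Lipschitz $f$ and $q\ge2$, $\|f(Z)-\E f(Z)\|_q\le C\sqrt q\,\|\,|\nabla f(Z)|\,\|_q$~\cite{Pisier}.
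\item[(G2)] For a polynomial $f$ of degree at most $4$, $\Prob[|f-\E f|>z\sqrt{\Var f}\,]\le Ce^{-c\sqrt z}$~\cite[Th.~6.7]{Janson}.
\item[(G3)] For a symmetric matrix $A$, $|Z^{\mathsf T}AZ-\operatorname{tr}A|\le C(z\|A\|_F+z^2\|A\|)$ with probability at least $1-2e^{-z^2}$~\cite{RV}.
\end{itemize}

\subsection{Regular Pairs}
Fix an admissible $x$ and an output $y$. Write $K=K_x$, $v=K^{-1}(y-m_x)$, and $S(\theta)=\log p(e^{i\theta}y|x)$. The gradient $g$ and Hessian $A$ of $S$ at $\theta=0$ are
\[
g_k=2\operatorname{Im}(v_k^\He y_k),\qquad
A_{jk}=-2\operatorname{Re}\bigl(y_j^\He(K^{-1})_{jk}y_k\bigr)+2\cdot\mathbb{I}\{j=k\}\operatorname{Re}(v_k^\He y_k).
\]
Let $J=\|g\|^2$ and $\omega=\max_k\max\{\|y_k\|,\|v_k\|\}$. Since $K\succeq I$, we have $\|A\|\le4\omega^2$.

For a sufficiently large constant $B_1$, call $(x,y)$ \emph{regular} if
\begin{equation}\label{eq:reg}
\omega\le n^{\beta/16},\qquad n/B^2\le J\le B_1n,\qquad|\operatorname{tr}A+J|\le n^{1-\beta/4}.
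\end{equation}
Put $\delta_0=\exp(-n^{\beta/9})$ and $\tau=n^{\beta/20}$.

\begin{lemma}\label{lm:reg}
Let $x$ be admissible.
\begin{enumerate}
\item If $Y\sim p(\cdot|x)$, then $(x,Y)$ is regular with probability at least $1-\delta_0$.
\item Let $(x,y)$ be regular, $G\sim\mathcal N(0,(\tau/n)I_n)$, and $\sigma^2=\tau J/n$. With probability at least $1-\delta_0$,
\begin{equation}\label{eq:taylor}
|S(G)-S(0)-\langle g,G\rangle+\sigma^2/2|\le\kappa .
\end{equation}
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
\emph{Part 1.} The vector $v$ has mean zero and covariance $K^{-1}\preceq I$, and $\E\|Y_k\|^2\le B$. So the bound on $\omega$ fails with probability at most $Cn\exp(-cn^{\beta/8})$, and $\E J\le Cn$.

Let $\Gamma_k\preceq BI$ be the covariance of $Y_k$ given the other outputs. Then $v_k=\Gamma_k^{-1}(Y_k-\hat Y_k)$ is independent of the other outputs, and $g_k=2\operatorname{Im}(v_k^\He\hat Y_k)$. Therefore
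\[
\E g_k^2=2\,\E[\hat Y_k^\He\Gamma_k^{-1}\hat Y_k]\ge(2/B)\,\E\|\hat Y_k\|^2 ,
\]
and $\E J\ge2n/B^2$. Also $\E[\operatorname{tr}A+J]=0$, as one sees by differentiating $\int p(e^{i\theta}y|x)\dd y=1$ twice.

Both $J$ and $\operatorname{tr}A$ are sums over $k$ of polynomials in $(y_k,v_k)$, with bounded coefficients and degree at most $4$. As $\|K^{-1}\|\le1$, their gradients in $y$ have mean square norm at most $Cn$. By (G1), their variances are at most $Cn\|K\|\le Cn^{2-\beta}$. By (G2), each is within $n^{1-\beta/4}/2$ of its mean, except with probability $C\exp(-cn^{\beta/8})$.

\emph{Part 2.} Let $z=n^{\beta/16}$. Except with probability $Cn\exp(-cn^{\beta/8})$, we have $\|G\|^2\le2\tau$ and $\max_k|G_k|\le z\sqrt{\tau/n}$, and (G3) gives
\[
|G^{\mathsf T}AG-(\tau/n)\operatorname{tr}A|\le C\tau z^3/\sqrt n .
\]
With $d=e^{iG}y-y$, we have exactly $S(G)-S(0)=-2\operatorname{Re}(v^\He d)-d^\He K^{-1}d$. Insert $d_k=(iG_k-G_k^2/2+O(|G_k|^3))y_k$ to obtain
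\[
S(G)-S(0)=\langle g,G\rangle+\tfrac12G^{\mathsf T}AG+O\bigl(\omega^2\|G\|^2\max_k|G_k|\bigr).
\]
Both error terms are $O(\tau^{3/2}z^3/\sqrt n)=O(n^{-1/5})$. Replacing $\operatorname{tr}A$ by $-J$ costs at most $\tau n^{-\beta/4}=n^{-\beta/5}$. The total is less than $\kappa$.
\end{IEEEproof}

\subsection{The Number of Competitors at a Given Level}
Let $\mu_0$ be a measure on admissible inputs with $|\mu_0|>1$, and let $\mu=\bar\mu_0$. Fix $y$, and let $\nu$ be the product of $\mu_0$ and the uniform law on $\mathbb T^n$. Regard $S$, $g$, $A$, $J$, and regularity as functions of $(x,\theta)$, evaluated at the pair $(x,e^{i\theta}y)$. By~\eqref{eq:sym},
\[
\Lambda(t)\triangleq\Lambda_\mu(y,t)=\nu\{e^S>t\}.
\]
For each $x$, $J$ is a nonzero polynomial in the output. So for almost every $y$ and $\mu_0$-almost every $x$, the analytic function $S$ of $\theta$ is not constant. Thus $\Lambda$ is continuous, $t_0>0$, and $\Lambda(t_0)=1$.

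Define
\[
\zeta=\frac{\operatorname{tr}A+J}{1+J}-\frac{2g^{\mathsf T}Ag}{(1+J)^2},\qquad
b(y)=\int_{\text{irregular}}(1+|\zeta|)\,e^S\dd\nu .
\]
On regular pairs, $|\zeta|\le\kappa$ and $1/(1+J)\le\kappa$. In general $|\zeta|\le|\operatorname{tr}A|+J+2\|A\|$, whose second moment under $p(\cdot|x)$ is polynomially bounded in $n$. The invariance of Lebesgue measure, Lemma~\ref{lm:reg}, and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:b}
\int b(y)\dd y\le\delta_0^{1/3}|\mu| .
\end{equation}

\begin{lemma}\label{lm:flat}
Let $h(s)=e^s\Lambda(e^s)$. For all real $s,s'$,
\begin{equation}\label{eq:flat}
h(s')\le e^{C\kappa(1+|s-s'|)}\bigl(h(s)+Cb\bigr).
\end{equation}
\end{lemma}
\begin{IEEEproof}
Let $\pi$, $\pi_1$, and $\pi_2$ be the images under $S$ of the measure $e^S\nu$, weighted respectively by $1$, by $J/(1+J)$, and by $(1+|\zeta|)\mathbb I\{\text{irregular}\}$. The mass of $\pi_2$ is $b$, and $\pi_1\le\pi\le(\pi_1+\pi_2)/(1-\kappa)$.

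For smooth, compactly supported $F$, integrate the divergence of $e^SF(S)\,g/(1+J)$ over the torus. This gives
\[
\int\Bigl(F'(S)\frac J{1+J}+F(S)\,\zeta\Bigr)e^S\dd\nu=0 .
\]
Hence $\pi_1$ has a density $f$ of bounded variation, which we take right-continuous, and
\[
|\mathrm df|\le\kappa\,\mathrm d\pi+\mathrm d\pi_2\le2\kappa f\dd s+2\dd\pi_2 .
\]
Gronwall's inequality, applied in each direction, yields $f(s')\le e^{2\kappa|s-s'|}(f(s)+2b)$. Since $h(s)=\int_{s'>s}e^{s-s'}\pi(\mathrm ds')$, it follows that
\[
(1-C\kappa)f(s)-Cb\le h(s)\le(1+C\kappa)f(s)+Cb .
\]
Combining the last two estimates proves~\eqref{eq:flat}.
\end{IEEEproof}

Call $y$ \emph{good} if $b\le\delta_0^{1/6}t_0$. Since $h(\log t_0)=t_0$, Lemma~\ref{lm:flat} shows that, for good $y$,
\begin{align}
\Lambda(t_0/\lambda)&=\lambda\bigl(1+O(\kappa\log(1/\kappa))\bigr),&&\kappa\le\lambda\le1/\kappa,\label{eq:F1}\\
\Lambda(t_0/\lambda)&\le C\max\{\lambda^{1-C\kappa},\lambda^2\},&&\lambda>0.\label{eq:F2}
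\end{align}
Consequently, for good $y$ and $1\le\Omega\le1/\kappa$,
\begin{equation}\label{eq:tails}
\int_{t\notin[t_0/\Omega,\,\Omega t_0]}\min\{1,\Lambda^2\}\dd t\le Ct_0/\Omega .
\end{equation}
For any $y$, put $t_1=t_0+b$. Then $h(\log t_1)\le t_1$, so~\eqref{eq:flat} gives $\int\min\{1,\Lambda^2\}\dd t\le Ct_1$. If $y$ is not good, then $t_1\le2\delta_0^{-1/6}b$. By~\eqref{eq:b},
\begin{equation}\label{eq:bad}
\int_{y\text{ not good}}\Bigl(t_0+\int_0^\infty\min\{1,\Lambda^2\}\dd t\Bigr)\dd y\le C\delta_0^{1/6}|\mu|=o(\delta)\,|\mu| .
\end{equation}

\section{Proofs of Propositions~\ref{pr:shift} and~\ref{pr:conv}}\label{app:props}
\subsection{Proof of Proposition~\ref{pr:shift}}
Let $\psi(\lambda)=\varphi_j(a\lambda)/a-\varphi_0(\lambda)$, so that
\[
V_j(a\mu)/a-V_0(\mu)=\iint\psi(\Lambda)\dd t\dd y .
\]
We have $|\psi(\lambda)|\le C\min\{1,\lambda^2\}$ and, almost everywhere, $|\psi'(\lambda)|\le C\min\{1,\lambda\}$. Integration by parts gives
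\[
\int_0^\infty\frac{\psi(\lambda)}{\lambda^2}\dd\lambda
=\int_0^\infty\bigl(\varphi_j'(a\lambda)-\mathbb I\{\lambda<1\}\bigr)\frac{\mathrm d\lambda}\lambda=-j\gamma-\log a .
\]
For good $y$, substitute $t=t_0/\lambda$, and use~\eqref{eq:F1} and~\eqref{eq:tails} with $\Omega=1/\kappa$:
\[
\int_0^\infty\psi(\Lambda)\dd t=t_0\bigl(-j\gamma-\log a+O(\kappa\log^2(1/\kappa))\bigr).
\]
Integrating over $y$, and using~\eqref{eq:bad} for the remaining outputs, proves~\eqref{eq:shift}.

For good $y$, \eqref{eq:flat} also gives $h(s)\ge ct_0$ whenever $|s-\log t_0|\le1/\kappa$. Hence $\int\Lambda\dd t=\int h\dd s\ge ct_0/\kappa$. Integrating over $y$ and using~\eqref{eq:bad} yields $D(\mu)\le C\kappa|\mu|$.

\subsection{Proof of Proposition~\ref{pr:conv}}
Take $\mu_0=\mu_{\mathcal C}$. Write $S_m(\theta)=\log p(e^{i\theta}y|x_m)$ for the $m$th codeword, and let $U(t)=\Prob[\max_mS_m(\theta)>\log t]$ for uniform $\theta$. By the invariance of Lebesgue measure, $V(\mathcal C)=\iint U(t)\dd t\dd y$. The union bound gives $U\le\varphi_0(\Lambda)$, so
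\begin{equation}\label{eq:trivial}
U-\varphi_1(\Lambda)\le\min\{1,\Lambda^2\}.
\end{equation}
Let $\Omega=\tau^{1/16}$. We claim that, for good $y$ and $t_0/\Omega\le t\le\Omega t_0$,
\begin{equation}\label{eq:claim}
U(t)\le\varphi_1(\Lambda(t))+C\Omega\tau^{-1/4}.
\end{equation}
Granting this, \eqref{eq:tails} and~\eqref{eq:trivial} give $\int(U-\varphi_1(\Lambda))\dd t\le C\tau^{-1/16}t_0\le\eta t_0$ for good $y$. Then~\eqref{eq:bad} completes the proof.

To prove~\eqref{eq:claim}, let $G$ be as in Lemma~\ref{lm:reg} and independent of $\theta$. The point $\theta+G$ is uniform, and the pair $(\theta,\theta+G)$ is exchangeable. Put $s=\log t$, $\ell=2B_1\tau$, and $\ell'=\tau/(4B^2)$. Let $\mathcal I(\theta)$ be the set of indices $m$ that are regular at $\theta$ and satisfy
\[
s-\ell\le S_m(\theta)\le s+\ell' .
\]
Each of the following four events has probability $O(e^{-c\tau})$. We use that $\delta_0^{1/6}e^{C\tau}$ is much smaller than $e^{-\tau}$.
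\begin{enumerate}
\item Some $m$ has $S_m(\theta)>s+\ell'$. The probability is at most $\Lambda(te^{\ell'})$; apply~\eqref{eq:F2}.
\item Some $m$ that is irregular at $\theta$ has $S_m(\theta)\ge s-\ell$. The expected number of such $m$ is at most $be^\ell/t\le\delta_0^{1/6}\Omega e^\ell$.
\item Some $m$ has $S_m(\theta+G)>s$ and $S_m(\theta)<s-\ell$. Exchange $\theta$ and $\theta+G$. At a regular starting point $\sigma^2\le B_1\tau$, so by~\eqref{eq:taylor} a drop of more than $\ell$ has probability at most $\delta_0+Q(\sqrt{B_1\tau})$. The expected number of such $m$ is therefore at most $b/t+\Lambda(t)\bigl(\delta_0+Q(\sqrt{B_1\tau})\bigr)$.
\item The expansion~\eqref{eq:taylor} at $\theta$ fails for some $m\in\mathcal I(\theta)$. The probability is at most $\delta_0\Lambda(te^{-\ell})$; apply~\eqref{eq:F2}.
\end{enumerate}

Suppose that none of these occurs and that $\max_mS_m(\theta+G)>s$. Then some $m\in\mathcal I(\theta)$ satisfies
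\[
Z_m\triangleq\frac{\langle g_m,G\rangle}{\sigma_m}>u_m\triangleq\frac{s-\kappa-S_m(\theta)+\sigma_m^2/2}{\sigma_m},
\]
where $g_m$ and $\sigma_m$ are evaluated at $\theta$. Given $\theta$, the $Z_m$ are jointly Gaussian and standard. Since $\sigma_m^2\ge\tau/B^2=4\ell'$, we have $u_m\ge\sigma_m/5\ge\sqrt\tau/(5B)$.

Let $\lambda(\theta)=\sum_{m\in\mathcal I(\theta)}Q(u_m)$. If $Z_m>u_m$ and~\eqref{eq:taylor} holds for $m$, then $S_m(\theta+G)>s-2\kappa$. By~\eqref{eq:F1} and~\eqref{eq:F2},
\[
\E\lambda(\theta)\le\Lambda(te^{-2\kappa})+\delta_0\Lambda(te^{-\ell})\le\Lambda(t)+C\Omega\sqrt\kappa\le C\Omega .
\]
Apply Proposition~\ref{pr:gauss} given $\theta$, and average using the concavity of $\varphi_1$:
\[
U(t)\le\varphi_1(\E\lambda)+C(1+\E\lambda)\tau^{-1/4}+O(e^{-c\tau}).
\]
Since $\varphi_1$ is increasing and $1$-Lipschitz, and $\sqrt\kappa\le\tau^{-1/4}$, this proves~\eqref{eq:claim}.

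\section{Proof of Lemma~\ref{lm:cont}}\label{app:cont}
Let $\mu$ be the scrambled version of a point mass of size $M>1$ in $\mathcal A_n$. By Proposition~\ref{pr:shift},
\[
M-V_0(\mu)=\iint(\Lambda_\mu-1)^+\dd t\dd y\le MD(\mu)\le C\kappa M^2 .
\]
Hence $N(\epsilon)\ge c/\kappa$.

Now let $(\mu,M)$ be $(\epsilon+\delta')$-feasible with $M>N(\epsilon)$. Then $V_0(\mu)=(1-\epsilon')M$ for some $\epsilon'\in(\epsilon,\epsilon+\delta']$, and $|\mu|>1$. It suffices to find an $\epsilon$-feasible pair $(\mu',M')$ with $M'\ge(1-2\eta)M$.

Let $\xi(x)=\Prob[p(Y|x)>t_0(Y)]$ for $Y\sim p(\cdot|x)$. This function is phase invariant. Since $\Lambda_\mu(y,t_0)=1$, we have $V_0(\mu)=\int\xi\dd\mu$. For every $\mu'\le\mu$, we also have $V_0(\mu')\ge\int\xi\dd\mu'$, because $\mu'\{x:p(y|x)>\max(t,t_0)\}\le\varphi_0(\Lambda_{\mu'}(y,t))$.

View $\xi$ as a random variable under $\mu/M$, with the value $0$ on the missing mass. Its mean is $1-\epsilon'$, so
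\[
\Var\,\xi+\E[\xi(1-\xi)]=\epsilon'(1-\epsilon').
\]
At least one of the two terms is therefore bounded below by a constant $c$.

\emph{Case 1: $\Var\,\xi\ge c$.} Take $\mu'=(1-\eta(1-\xi))\mu$ and $M'=(1-\eta\epsilon')M$. Then $|\mu'|\le M'$ and
\[
V_0(\mu')\ge\int\xi\dd\mu'=(1-\epsilon')M'+\eta M\,\Var\,\xi\ge(1-\epsilon)M' .
\]

\emph{Case 2: $\E[\xi(1-\xi)]\ge c$.} The gradient of $\log p(y|x)$ in $y$ has norm at most $2(\|y\|+\sqrt{Bn})$, uniformly in $x$. As $t_0$ is a quantile of these likelihoods, $\log t_0$ satisfies the same local Lipschitz bound.

Let $f_x=\log p(\cdot|x)-\log t_0$ and $w_x=\Prob[0<f_x(Y)<1]$. Clipping $f_x(Y)$ to $[0,1]$ gives a variable with variance at least $(1-\xi(x))(\xi(x)-w_x)$. By (G1) and the Cauchy--Schwarz inequality, this variance is at most $Cn\|K_x\|\sqrt{w_x}$. Hence $\xi(x)(1-\xi(x))\le Cn^2\sqrt{w_x}$. On the other hand,
\[
\int w_x\,\mu(\mathrm dx)\le\int e\,t_0\,\Lambda_\mu(y,t_0)\dd y=eD(\mu).
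\]
Jensen's inequality now gives $D(\mu)\ge cn^{-4}M$. Take $a=e^{-2\eta}$ and $(\mu',M')=(a\mu,aM)$. By~\eqref{eq:shift},
\[
V_0(\mu')/M'\ge1-\epsilon'+c\eta n^{-4}-\delta\ge1-\epsilon .
\]

\section{Proof of Lemma~\ref{lm:red}}\label{app:red}
In (S1) there is nothing to prove beyond $V_0(\bar\mu)\ge V_0(\mu)$.

For a Doppler process with spectral density $f$, H\"older's inequality bounds the norm of the covariance matrix of $L$ consecutive samples by $C\|f\|_{1+a}L^{1/(1+a)}$. So in (S2) and (S3) every input meets the first two conditions in~\eqref{eq:adm}, with $\beta=a/(1+a)$ and $B$ large. Only the condition on $\chi$ has to be dealt with.

\subsection{Correlated Block Fading}
Let $X_\ell$ be the $n_t\times T$ input matrix of block $\ell$. Multiplying each $X_\ell$ on the right by a unitary matrix $U_\ell$ is a symmetry of the channel and preserves $\mathcal F_n$.

Predicting the first output of each block from the second shows that
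\[
\chi(x)\ge\frac cn\sum_{\ell=1}^L|(X_\ell^\He X_\ell)_{12}|^2 .
\]
The matrix $X_\ell^\He X_\ell$ has trace $T\rho$ and rank less than $T$, so it is not a multiple of the identity. Let the $U_\ell$ be independent and Haar distributed. The summands for the rotated input are then independent and bounded. By compactness, their means are bounded away from zero. For large $B$, Hoeffding's inequality shows that any input becomes admissible after rotation, except with probability $e^{-cn}$.

Thus some common rotation of an optimal code leaves at most $e^{-cn}M^*$ inadmissible words. Deleting them reduces $V(\mathcal C)$ by at most their number. Likewise, averaging $MP$ over the rotations does not decrease $V_0$. The averaged measure is phase invariant, and deleting its inadmissible part costs at most $e^{-cn}M$.

\subsection{Peak-Limited Stationary Fading}
Let $C_0>0$ be the capacity under the same peak constraint when the fading is white. Let $P_0$ be a phase-invariant input distribution that achieves it, and let $q_0$ be its output density. By the capacity optimality condition~\cite{Kemperman}, the relative entropy of $\mathcal{CN}(0,1+|x|^2)$ with respect to $q_0$ is at most $C_0$ whenever $|x|^2\le\rho$.

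\emph{Rates above $C_0$ are achievable.} Choose $d\ge2$ such that $H_1$ and $H_d$ are correlated, and use i.i.d.\ inputs with law $P_0$. The chain rule gives
\[
I(X^d;Y^d)\ge dC_0+I(X_d;X_1,Y_1|Y_d).
\]
The last term is positive. Indeed, the phase of $X_d$ is uniform given $Y_d$, but not given $(X_1,Y_1,Y_d)$ on the event $X_1X_d\neq0$. Write $I(X^d;Y^d)=d(C_0+3\Delta)$ with $\Delta>0$.

Decode an i.i.d.\ random code with the product of the likelihoods of consecutive length-$d$ segments. By Markov's inequality, the pairwise error probability is at most the exponential of minus the sum of the segment information densities. The fading is mixing, so the ergodic theorem and the union bound give $M^*\ge e^{n(C_0+2\Delta)}$.

\emph{Inadmissible inputs support only lower rates.} Take $B\ge2/\Delta$, and let $x$ be inadmissible, so that $\chi(x)<\Delta/2$. Put $q(y)=\prod_kq_0(y_k)$ and $\imath(y)=\log(p(y|x)/q(y))$. The conditional variances satisfy $\Gamma_k\ge1$ and $\E|Y_k|^2-\Gamma_k=\E|\hat Y_k|^2$. Hence
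\[
\E\,\imath(Y)\le nC_0+\sum_k\log\frac{\E|Y_k|^2}{\Gamma_k}\le n(C_0+\chi(x))\le n(C_0+\Delta/2).
\]
The density $q_0$ is a mixture of centered Gaussians with variance at least one, so $\|\nabla\imath(y)\|\le4\|y\|$. By (G1), the $L^r$ norm of $\imath(Y)-\E\,\imath(Y)$ is at most $Crn^{1-\beta/2}$ for all $r\ge2$. Markov's inequality with $r=cn^{\beta/2}$ gives
\[
\Prob[\imath(Y)>n(C_0+\Delta)]\le\exp(-cn^{\beta/2}).
\]
Now let $\mu$ be any measure on inadmissible inputs with $|\mu|\le M$, where $M\ge M^*$. Choose $s=e^{n(C_0+\Delta)}q(y)$ in~\eqref{eq:dual} to obtain
\[
V_0(\mu)\le e^{n(C_0+\Delta)}+M\exp(-cn^{\beta/2})\le\delta'M
\]
with $\delta'$ negligible.

Both $V$ and $V_0$ are subadditive, and $V(\mathcal C)\le V_0(\mu_{\mathcal C})$. Deleting the inadmissible part of an optimal code, or of a scrambled measure $M\bar P$ with $M\ge M^*$, therefore costs at most $\delta'M$. This proves both assertions, and the first shows that $\mathcal A_n$ is nonempty.

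\end{document}
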